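\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Sparse superposition codes with Hadamard dictionaries achieve capacity under Approximate Message Passing (AMP)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that sparse superposition codes built from randomly selected rows of a Hadamard or DCT matrix achieve the capacity of the Gaussian channel under the standard AMP decoder. For block length $d$ and $S$ sections of any size between polylogarithmic and polynomial in $d$, with either stepwise geometric power allocation or spatial coupling, the probability of more than $\varepsilon S$ section errors decays like $\exp(-\varepsilon^2S/\polylog d)$. Earlier guarantees of this kind need Gaussian or orthogonally invariant dictionaries, which have no fast transform. Ours allow encoding and decoding with $d\polylog d$ operations.
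\end{abstract}

\noindent{\bf Keywords:} sparse superposition codes; Approximate Message Passing; Hadamard matrices; channel capacity; average case analysis

\section{Introduction}

In sparse superposition coding, \cite{joba12}, a message is sent by adding up a few atoms of a dictionary $\Phi\in\R^{d\times K}$. The $K=SM$ atoms are divided into $S$ sections of size $M$, and the message is a vector $x\in\{0,1\}^K$ with a single one in each section. We take $x$ uniformly distributed. The receiver has to recover it from
\begin{align}
y=\Phi x+w,\qquad w\sim\mathcal N(0,\mathbb I_d).
\end{align}
If the average power $\E_x\|\Phi x\|_2^2/d$ is limited to $P$, this can be done reliably only for rates $S\log M/d$ up to the capacity $\cC=\frac12\log(1+P)$. All logarithms are natural.

Efficient decoders approach $\cC$ by distributing the power unevenly. Following \cite{ruhsve21}, we split the rows into $a$ equal blocks and the sections into $b$ equal blocks. We then fix a base matrix $W\in[0,\infty)^{a\times b}$ with average entry $P$ and no zero column, and set
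\begin{align}\label{dico}
\Phi_{ij}=\sqrt{W_{rc}/S}\;H_{ij},
\end{align}
where $H$ is a random matrix. Here and below $r$ is the block of row $i$, and $c$ is the block of the atom or section in question. The case $a=1$ is known as power allocation, and a band matrix $W$ gives spatial coupling.

The usual decoder is Approximate Message Passing (AMP), \cite{domamo09,bakr17,rugrve17}. For $\psi\in[0,1]^b$, which estimates the undecoded fraction of each block, put
\begin{align}
v_r(\psi)=1+\frac1b\sum_c W_{rc}\psi_c,\qquad I_c(\psi)=\frac1a\sum_r\frac{W_{rc}}{v_r(\psi)},\qquad \gamma_c(\psi)=\frac dS\,I_c(\psi).
\end{align}
We let $v$ and $\gamma$ act on $\R^d$ and $\R^K$ by blockwise multiplication. We write $\Phi^\star$ for the transpose and $\sigma$ for the sectionwise softmax, $\sigma(s)_j=e^{s_j}/\sum_k e^{s_k}$ with $k$ running over the section of $j$. Starting from $\hat x^0=0$ and $u^{-1}=0$, AMP computes
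\begin{align}\label{amp}
\begin{split}
v(\psi^t)\,u^t&=y-\Phi\hat x^t+\big(v(\chi^t)-1\big)u^{t-1},\\
\hat x^{t+1}&=\sigma\big(\gamma(\psi^t)\,\hat x^t+\Phi^\star u^t\big),
\end{split}
\end{align}
and at the end selects the largest entry of each section. The term containing $u^{t-1}$ is called the Onsager term. Each of the sequences $\psi^t$ and $\chi^t$ may be any of the following.
\begin{itemize}
\item The state evolution, $\psi^0=\one$ and $\psi_c^{t+1}=1-\E\,\sigma(\gamma e_1+\sqrt\gamma\,n)_1$, where $\gamma=\gamma_c(\psi^t)$ and $n\sim\mathcal N(0,\mathbb I_M)$.
\item The online estimate $1-\frac bS\|\hat x_c^t\|_2^2$, where $\hat x^t_c$ is block $c$ of $\hat x^t$.
\item The indicator $\one_{U_t}$ of the blocks predicted to be undecoded at rate $R$,
\begin{align}\label{order}
U_0=\{1,\ldots,b\},\qquad U_{t+1}=\{c: I_c(\one_{U_t})<2R\}.
\end{align}
\end{itemize}
After rescaling the iterates, this includes the decoders of \cite{rugrve17} and \cite{ruhsve21}.

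For Gaussian $H$ the theory is well developed. The first efficient decoder to achieve capacity is due to Joseph and Barron, \cite{joba14}. AMP does so with geometrically decaying power, \cite{rugrve17,ruve19}, and with spatial coupling, \cite{ruhsve21}. A Gaussian dictionary, however, takes $dK$ numbers to store and as many operations to apply. For this reason AMP is run in practice on randomly selected rows of a Hadamard matrix, \cite{basckr15,bakr17,rugrve17}. The proofs do not carry over, since they condition a Gaussian matrix on the past iterates, \cite{bo14,bamo11}. So the codes that are analysed are not the codes that are used, as noted for instance in \cite{bibadi17,grve18}, and it has remained open whether the latter achieve capacity.

The closest results leave out either the structure or the efficiency. Dictionaries with independent signs achieve capacity under exhaustive least squares decoding, \cite{takata14}. Right orthogonally invariant dictionaries do so under vector AMP, \cite{xu23}, see also \cite{liu25}, but they contain a dense Haar matrix. The universality theorems for structured matrices in \cite{duluse23,wazhfa24} assume proportional dimensions, entrywise nonlinearities and additional random signs, and the non-separable theory of \cite{lowafa25} assumes independent entries. In our setting $d/K\to0$, the nonlinearity acts on growing sections, and only the choice of rows is random.

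\noindent{\bf Contribution:} We show that Hadamard codes achieve capacity under the unmodified decoder \eqref{amp}, both with power allocation and with spatial coupling. The columns need no random signs or permutations, and the error bound has the same form as the Gaussian one in \cite{ruve19}. For $\pm1$ matrices with independent rows, it is enough that the entries within a row are uncorrelated. The strategy is taken from Schnass' average case analysis of Orthogonal Matching Pursuit, \cite{sc18}. There, decaying coefficients make the algorithm follow a natural order. Probability is used only for the few residuals along this order, and departures from it are covered by worst case bounds. We apply the same division to the order \eqref{order}, and no conditioning on the iterates is needed.

\noindent{\bf Organisation:} Section~\ref{sec_ind} treats dictionaries with independent rows, and Section~\ref{sec_sub} passes to distinct rows of a fixed matrix. In Section~\ref{sec_cap} we deduce that capacity is achieved. The final section discusses what the method does not cover.

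\section{Independent Case}\label{sec_ind}

Assume first that the rows of $H$ are independent copies of a random vector $h\in\R^K$ which satisfies, for all $j$ and all $q\in\R^K$,
\begin{align}\label{rows}
|h_j|\le B,\qquad \E\langle h,q\rangle^2=\|q\|_2^2,\qquad \E\Big(\sum_j q_j(h_j^2-1)\Big)^2\le B^2\|q\|_2^2.
\end{align}
For entries $\pm1$ this only says that $\E h_jh_k=0$ for $j\neq k$. It therefore holds for independent signs and for a uniformly chosen row of any Hadamard matrix.

Since $I_c$ is non-increasing in $\psi$, the sets $U_t$ in \eqref{order} decrease. We write $D_t$ for the complement of $U_t$, and $q_D$ for the vector $q$ with all entries outside $D$ set to zero. We call a rate $R>0$ \emph{regular} if $I_c(\one_{U_t})\neq2R$ for all $c$ and $t$. For a given $W$, all but finitely many rates are regular.

\begin{theorem}\label{thm_ind}
Fix $W$, a regular rate $R$, and $B,m,T\geq1$. There are $C,\delta>0$, depending only on these, with the following property. Let $d\to\infty$ with
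\begin{align}\label{regime}
S\log M/d\to R\qquad\mbox{and}\qquad(\log d)^C\le M\le d^m,
\end{align}
and let $H$ have independent, identically distributed rows satisfying \eqref{rows}. Then for large $d$, except with probability $M^{-\delta}$ over $H$, the iterates \eqref{amp} satisfy for all $\varepsilon\in[M^{-\delta},1]$
\begin{align}\label{main}
\P_{x,w}\Big(\max_{t\le T}\|\hat x^t-x_{D_t}\|_2^2>\varepsilon S\Big)\le4\exp\left(-\frac{\varepsilon^2S}{(\log d)^C}\right).
\end{align}
\end{theorem}

We first explain where the difficulty lies. From the second iteration on, every entry of $u^t$ depends on all of $H$. A Hadamard dictionary is determined by $d$ row indices, which is too little randomness to condition on the past, and there are too many possible iterates for a union bound.

The order \eqref{order} singles out just $T$ residuals, namely $w+\Phi x_{U_t}$. For a fixed message, entry $i$ of such a residual depends only on $w_i$ and row $i$ of $H$. One AMP step from there is therefore a question about independent sums. We show that this step ends within relative distance $M^{-\delta}$ of the next residual in the list. The soft estimates in the undecoded blocks do not have a small image under $\Phi$, but this image turns out to be what the Onsager term removes.

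Everything else is a worst case estimate. In a suitable pair of norms, an AMP step amplifies any perturbation by at most a polylogarithmic factor, even though $\Phi$ has operator norm of order at least $\sqrt M$. The polynomial gain then outweighs $T$ polylogarithmic losses.

\begin{proof}
We write $X\lesssim Y$ if $X\le(\log d)^{C_0}Y$ for large $d$. The exponents $C_0$ and the constants in $O(\cdot)$ depend only on $W,R,B,m,T$. In particular $S\le d\lesssim S$. We put $\rho=M^{-\alpha}$, where $0<\alpha\le1/(8m)$ is fixed in Step~3, so that
\begin{align}\label{rho}
M^{-1/2}\le\rho^4\qquad\mbox{and}\qquad S^{-1}\lesssim\rho^8.
\end{align}
The constant $C$ is chosen last, so large that each of the finitely many factors $(\log d)^{C_0}$ below is at most $\frac12\rho^{-1/6}$.

\step{Step 1: Worst case bounds.}
Denote section $l$ of $q\in\R^K$ by $q_l$, and define the mutually dual norms
\[
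\|q\|_{1,2}^2=\sum_l\|q_l\|_1^2,\qquad\|q\|_{\infty,2}^2=\sum_l\|q_l\|_\infty^2 .
\]
They satisfy $\|q\|_{\infty,2}\le\|q\|_2\le\|q\|_{1,2}$. Let $\kappa$ be the largest operator norm of a subdictionary $\Phi_J$ with one atom per section. Then
\begin{align}\label{lip}
\|\Phi^\star u\|_{\infty,2}\le\kappa\|u\|_2,\qquad\|\Phi q\|_2\le\kappa\|q\|_{1,2},\qquad\|\sigma(s)-\sigma(s')\|_{1,2}\le\|s-s'\|_{\infty,2}.
\end{align}
For the first bound, let $J$ consist of the atom in each section with the largest absolute inner product with $u$. The second bound is its dual. For the third, note that within a section the derivative of $p=\sigma(s)$ in direction $f$ has $\ell_1$-norm $\sum_jp_j|f_j-\langle p,f\rangle|$. This is at most the standard deviation of $f$ under $p$, and hence at most $\|f\|_\infty$.

To bound $\kappa$ we use the restricted isometry property of bounded orthonormal systems, \cite{ruve08}, in the form of \cite[Theorem~2.3]{brdijura21}. It gives absolute constants $C_1,c_1>0$ such that the following holds. If a matrix has $n\ge C_1B^2k\log^2(4kB^2)\log(eK)$ independent rows distributed like $h$, then except with probability $2e^{-c_1n/(B^2k)}$ all its $n\times k$ submatrices have norm at most $\sqrt{2n}$. We take $n=d$ and $k=\lceil d/\log^4d\rceil$. Any $J$ splits into at most $b+S/k$ groups of at most $k$ atoms, each inside one block. Hence
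\begin{align}\label{kappa}
\kappa\lesssim1
\end{align}
except with probability $O(1/M)$.

\step{Step 2: Reduction to the natural order.}
Abbreviate $v^t=v(\one_{U_t})$ and $\gamma^t=\gamma(\one_{U_t})$, and define the reference states
\[
\bar u^t=(w+\Phi x_{U_t})/v^t,\qquad p^{t+1}=\sigma(\gamma^tx_{D_t}+\Phi^\star\bar u^t),\qquad p^0=0.
\]
For $u\in\R^d$ and $p=\sigma(\gamma^tx_{D_t}+\Phi^\star u)$ let
\begin{align}\label{defect}
\Delta_t(u)=\|p-x_{D_{t+1}}\|_2+\big\|\Phi(p-x_{D_{t+1}})-(v^{t+1}-1)u\big\|_2 ,
\end{align}
and put $\Gamma=\sum_{t<T}\Delta_t(\bar u^t)$. Note that $\Gamma$ does not involve the iterates of AMP. Let $\zeta$ be the largest $\ell_\infty$-distance between the state evolution and $\one_{U_t}$ for $t\le T$. We claim that \eqref{kappa} and $\|w\|_2\le2\sqrt d$ imply
\begin{align}\label{shadow}
\max_{t\le T}\|\hat x^t-x_{D_t}\|_2\lesssim G:=\Gamma+\zeta\sqrt S .
\end{align}
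Put $e_t=\|u^t-\bar u^t\|_2$ and $f_t=\|\hat x^t-p^t\|_{1,2}$. Then $e_0=f_0=0$ and $\|\hat x^t-x_{D_t}\|_2\le f_t+\Gamma$. The online estimate differs from $\one_{U_t}$ by at most $2\sqrt{b/S}\,\|\hat x^t-x_{D_t}\|_2$ in each entry. So for all three choices of parameters,
\[
\|v(\psi^t)-v^t\|_\infty+\|v(\chi^t)-v^t\|_\infty+\|\gamma(\psi^t)-\gamma^t\|_\infty\lesssim(f_t+G)/\sqrt S .
\]
Since $v^t\bar u^t=y-\Phi x_{D_t}$, we have for $t\ge1$
\begin{align*}
v(\psi^t)(u^t-\bar u^t)={}&-\Phi(\hat x^t-p^t)-\big[\Phi(p^t-x_{D_t})-(v^t-1)\bar u^{t-1}\big]\\
&+(v(\chi^t)-1)(u^{t-1}-\bar u^{t-1})+(v(\chi^t)-v^t)\bar u^{t-1}+(v^t-v(\psi^t))\bar u^t .
\end{align*}
The square bracket has norm at most $\Gamma$, and all $\bar u^t$ have norm $\lesssim\sqrt S$. Using \eqref{lip} and $v\ge1$, we get $e_t\lesssim e_{t-1}+f_t+G$. Next, the arguments of $\sigma$ in $\hat x^{t+1}$ and $p^{t+1}$ differ by
\[
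\gamma(\psi^t)(\hat x^t-x_{D_t})+(\gamma(\psi^t)-\gamma^t)x_{D_t}+\Phi^\star(u^t-\bar u^t),
\]
so \eqref{lip} gives $f_{t+1}\lesssim e_t+f_t+G$. Induction over $t$ proves \eqref{shadow}. It remains to bound $\zeta$ and $\Gamma$.

\step{Step 3: A single section.}
Let $\gamma/\log M\to\nu$, where $\nu>0$ and $\nu\ne2$. Let $g\in\R^M$ be a random vector. Suppose that every $j$ has a set $N_j\ni j$ of at most $\rho^{-3}$ indices such that, uniformly,
\begin{align}\label{mgf}
\E e^{\lambda g_j}=(1+O(\rho))\,e^{\lambda^2\gamma/2}\ \ (|\lambda|\le2),\qquad \E e^{g_j+g_k}=(1+O(\rho))\,e^{\gamma}\ \ (k\notin N_j).
\end{align}
We show that if $\alpha$ is small enough in terms of $\nu$, then $p=\sigma(\gamma e_1+g)$ satisfies
\begin{align}\label{section}
\E(1-p_1)=O(\rho)\ \mbox{ if }\nu>2,\qquad\E\|p\|_2^2=O(\rho)\ \mbox{ if }\nu<2 .
\end{align}
For independent Gaussian entries the threshold $\nu=2$ is known from \cite{rugrve17,ruve19}. Here we may only use pairs of entries.

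If $\nu>2$, choose $\theta\in(0,1)$ with $\theta^2\nu>2$. Markov's inequality and $(\sum_je^{g_j})^\theta\le\sum_je^{\theta g_j}$ give
\[
\P\Big(\sum_{j\ge2}e^{g_j}>e^{\theta\gamma}\Big)\le2Me^{-\theta^2\gamma/2},\qquad\P\Big(g_1<-\tfrac{1-\theta}2\gamma\Big)\le2e^{-(1-\theta)^2\gamma/8}.
\]
Outside these two events $1-p_1\le e^{-(1-\theta)\gamma/2}$. All three bounds are at most $\rho$ for small $\alpha$.

If $\nu<2$, we use a fractional moment, as in the theory of multiplicative cascades, \cite{kape76}. Choose $\theta\in(0,1)$ with $(1+\theta)\nu<2$, and $\alpha$ so small that $(e^{(1+\theta)\gamma/2}/M)^\theta\le\rho^4$. With all indices ranging over $2,\ldots,M$, let $X_j=e^{g_j-\gamma/2}/M$ and $Z=\sum_jX_j$. By \eqref{mgf} we have $\E Z=1+O(\rho)$ and $\E X_j^{1+\theta}\le2\rho^4/M$. Subadditivity of $z\mapsto z^\theta$ yields
\[
\E Z^{1+\theta}\le\sum_j\sum_{k\in N_j}\E X_jX_k^\theta+\sum_j\E X_j\Big(\sum_{k\notin N_j}X_k\Big)^\theta .
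\]
By H\"older's inequality the first sum is at most $2\rho$. By Jensen's inequality for the probability measures $X_j\,d\P/\E X_j$, the second is at most
\[
\sum_j\E X_j\cdot\Big(\sum_{k\notin N_j}\frac{\E X_jX_k}{\E X_j}\Big)^\theta\le1+O(\rho).
\]
So the non-negative variable $Z^{1+\theta}-1-(1+\theta)(Z-1)$ has mean $O(\rho)$. It is bounded away from zero for $Z\le\frac12$, whence $\P(Z\le\frac12)=O(\rho)$. For $Z>\frac12$ we have
\[
\|p\|_2^2\le p_1^\theta+\sum_jp_j^{1+\theta}\le\big(2e^{g_1+\gamma/2}/M\big)^\theta+4\sum_jX_j^{1+\theta},
\]
and the right hand side has mean $O(\rho^4)$. This proves \eqref{section}.

We now fix an $\alpha$ that works for the finitely many values $\nu=I_c(\one_{U_t})/R$. These are positive because $W$ has no zero column, and different from $2$ because $R$ is regular. The Gaussian vector $g=\sqrt\gamma\,n$ satisfies \eqref{mgf}. So \eqref{section}, the bound $\E p_1\le(\E\|p\|_2^2)^{1/2}$ and induction over $t$ give $\zeta=O(\sqrt\rho)$.

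\step{Step 4: Inner products with a reference residual.}
Fix $t<T$. We drop this index, and write $U',D',v'$ for the quantities at time $t+1$. Let $z=w+\Phi x_U$.

We first clip $z$ at the level $\log d$. The mean $\bar x=\E x_U$ has entries $0$ or $1/M$, so $\E(\Phi\bar x)_i^2=O(1/M)$ by \eqref{rows}. Given $H$, the difference $z_i-(\Phi\bar x)_i$ is the sum of $w_i$ and at most $S$ independent centred terms of size $O(S^{-1/2})$. By Hoeffding's lemma it is sub-Gaussian with parameter $O(1)$. Since $M\le d^m$, this gives $\E(|z_i|-\log d)_+^2=O(1/M)$.

Given $x$, the distribution of $z_i$ depends only on the block of $i$. So by Markov's inequality, all but a fraction $O(M^{-1/2})$ of the messages satisfy
\[
\E_{H,w}(|z_i|-\log d)_+^2\le M^{-1/2}\le\rho^4\qquad\mbox{for all }i\mbox{ and all }t<T.
\]
In Steps 4 and 5 we fix such a message and take expectations over $H$ and $w$. Let $u$ be obtained by clipping the entries of $z$ to $[-\log d,\log d]$ and dividing by $v$. Then $u_i$ depends only on $w_i$ and row $i$ of $H$, and
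\begin{align}\label{clip}
|u_i|\le\log d,\qquad\E(u_i-\bar u_i)^2\le\rho^4 .
\end{align}
Write $s=\gamma x_D+\Phi^\star u=\gamma x+g$ and $p=\sigma(s)$. We verify \eqref{mgf} for most sections of $g$.

By \eqref{rows} we have $\E\Phi_{ij}\bar u_i=W_{rc}(x_U)_j/(Sv_r)$ and $\E\bar u_i^2=1/v_r$. Summing over $i$ gives
\begin{align}\label{moments}
\E\Phi^\star\bar u=\gamma x_U,\qquad\sum_i\frac{W_{rc}}S\,\E\bar u_i^2=\gamma_c .
\end{align}
For $j,k$ in the same section define
\[
\mu_j=\E g_j=\sum_i\E\Phi_{ij}(u_i-\bar u_i),\qquad E_{jk}=\sum_i\frac{W_{rc}}S\,\E\big[(H_{ij}H_{ik}-\one_{j=k})u_i^2\big].
\]
By duality, \eqref{rows} gives for every square integrable $Y$ the Bessel inequalities
\[
\sum_j(\E H_{ij}Y)^2\le\E Y^2,\qquad\sum_j\big(\E(H_{ij}^2-1)Y\big)^2\le B^2\,\E Y^2 .
\]
We apply them to $Y=u_i-\bar u_i$, $Y=u_i^2$ and $Y=H_{ij}u_i^2$, and sum over $i$ with the triangle inequality. By \eqref{clip} this yields
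\[
\sum_j\mu_j^2\lesssim\rho^4S,\qquad\sum_jE_{jj}^2\lesssim1,\qquad\max_j\sum_{k\ne j}E_{jk}^2\lesssim1 .
\]
Call a section typical if $|\mu_j|\le\rho$ and $|E_{jj}|\le\rho$ for all its atoms. The number of other sections is $\lesssim\rho^2S+\rho^{-2}\lesssim\rho^2S$. The set $N_j=\{j\}\cup\{k:|E_{jk}|>\rho\}$ has size $\lesssim\rho^{-2}$, and so at most $\rho^{-3}$.

Take $j\ne k$ in a typical section and $|\lambda|,|\lambda'|\le2$. The variables $Y_i=(\lambda\Phi_{ij}+\lambda'\Phi_{ik})u_i$ are independent, with $|Y_i|\lesssim S^{-1/2}$ and $|\E Y_i|\lesssim S^{-1}+S^{-1/2}\rho^2$. We have
\[
\lambda g_j+\lambda'g_k=\lambda\mu_j+\lambda'\mu_k+\sum_i(Y_i-\E Y_i),
\]
and $\log\E e^{Y_i-\E Y_i}=\frac12\E Y_i^2-\frac12(\E Y_i)^2+O(\|Y_i\|_\infty^3)$. By \eqref{rho}, the last two terms contribute $\lesssim\rho^4$ when summed over $i$. By \eqref{clip}, replacing $\bar u$ with $u$ changes the second sum in \eqref{moments} by $\lesssim\rho^2$. Therefore
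\[
\log\E e^{\lambda g_j+\lambda'g_k}=\tfrac12(\lambda^2+\lambda'^2)\gamma_c+\lambda\lambda'E_{jk}+O(\rho),
\]
which gives \eqref{mgf}. The limit of $\gamma_c/\log M$ is $I_c(\one_U)/R$, which is larger than $2$ for $c\in D'$ and smaller than $2$ for $c\in U'$. We apply \eqref{section} in each typical section, with the transmitted atom as first index, and note that $\|p_l-x_l\|_1=2(1-p_1)$ there. Every other section contributes at most $4$, so
\begin{align}\label{first}
\E\|p_{D'}-x_{D'}\|_{1,2}^2+\E\|p_{U'}\|_2^2\lesssim\rho S .
\end{align}

\step{Step 5: The Onsager term.}
We evaluate $\Phi p_{U'}$ by leaving out one row, as in the cavity method, \cite{mepavi87}. Fix $i$ and let $\phi\in\R^K$ be row $i$ of $\Phi$. Then $s'=s-u_i\phi$ and $q=\sigma(s')_{U'}$ are independent of $\phi$. By \eqref{lip} we have $\|q-p_{U'}\|_2\le|u_i|\,\|\phi\|_{\infty,2}\lesssim1$, so $\E\|q\|_2^2\lesssim\rho S$.

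For each section $l$ in $U'$ put $F_l(\lambda)=\langle\phi_l,\sigma(s'_l+\lambda\phi_l)\rangle$, so that $(\Phi p_{U'})_i=\sum_lF_l(u_i)$. The derivatives $F_l'$ and $F_l''$ are the variance and the third central moment of the entries of $\phi_l$ under the softmax weights. Hence $|F_l''|\le8\|\phi\|_\infty^3\lesssim S^{-3/2}$ and
\[
F_l'(0)=\frac{W_{rc}}S(1+\xi_l),\qquad\xi_l=\sum_{j\in l}q_j(H_{ij}^2-1)-\Big(\sum_{j\in l}q_jH_{ij}\Big)^2 .
\]
The numbers $W_{rc}/S$ add up to $v'_r-1$ over these sections. So Taylor's formula gives
\[
\big|(\Phi p_{U'})_i-(v_r'-1)u_i\big|\lesssim|\langle\phi,q\rangle|+\frac1S\sum_l|\xi_l|+S^{-1/2}.
\]
Conditionally on $q$, \eqref{rows} gives $\E\langle\phi,q\rangle^2=O(\|q\|_2^2/S)$ and $\E\xi_l^2\le4B^2\|q_l\|_2^2$. By the Cauchy--Schwarz inequality, the right hand side has second moment $\lesssim\rho$. Summing over $i$,
\begin{align}\label{second}
\E\|\Phi p_{U'}-(v'-1)u\|_2^2\lesssim\rho S .
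\end{align}
On the event \eqref{kappa}, the bounds \eqref{lip} show that
\[
\Delta_t(\bar u)\lesssim\|\bar u-u\|_2+\|p_{D'}-x_{D'}\|_{1,2}+\|p_{U'}\|_2+\|\Phi p_{U'}-(v'-1)u\|_2 .
\]
We combine \eqref{clip}, \eqref{first} and \eqref{second} with Markov's inequality. Adding the probabilities that \eqref{kappa} fails or that the message was excluded, we get
\begin{align}\label{weak}
\P_{H,x,w}\big(\Gamma^2>\sqrt\rho\,S\big)\lesssim\sqrt\rho .
\end{align}

\step{Step 6: Concentration.}
Put $\delta=\alpha/3$. By \eqref{weak} and Markov's inequality, except with probability $M^{-\delta}$ the matrix $H$ satisfies \eqref{kappa} and
\begin{align}\label{goodH}
\P_{x,w}\big(\Gamma^2\le4\sqrt\rho\,S\big)\ge\tfrac34 .
\end{align}
Fix such an $H$. Then at least half of the messages $x'$ have a set $\Omega_{x'}$ of noise vectors, of probability at least $\frac12$, on which $\Gamma^2\le4\sqrt\rho\,S$.

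Let $\eta\in(0,1]$. By the bounded differences inequality, except with probability $2e^{-\eta^2S}$ the message $x$ differs from such an $x'$ in at most $\eta S$ sections. By Gaussian concentration, except with probability $e^{-\eta S/2}+e^{-d/2}$ the noise $w$ is within distance $\sqrt{\eta S}$ of some $w'\in\Omega_{x'}$ and has norm at most $2\sqrt d$. For both inequalities see \cite{boluma13}. By \eqref{lip},
\[
|\Gamma(x,w)-\Gamma(x',w')|\lesssim\|x-x'\|_{1,2}+\|w-w'\|_2\le3\sqrt{\eta S}.
\]
So except with probability $4e^{-\eta^2S/2}$, the bound \eqref{shadow} gives
\[
\max_{t\le T}\|\hat x^t-x_{D_t}\|_2^2\le(\log d)^{C_0}(\sqrt\rho+\eta)S .
\]
For $\varepsilon\ge M^{-\delta}=\rho^{1/3}$ and $\eta=\frac12\varepsilon(\log d)^{-C_0}$ the right hand side is at most $\varepsilon S$. This proves \eqref{main}.
\end{proof}

The theorem describes failure as well as success. The simplest example is $a=b=1$, where $I_1(\one)=P/(1+P)$. Below the rate $P/(2+2P)$ one iteration recovers almost all sections. Above it, the estimate stays negligible in $\ell_2$ for any fixed number of iterations. This is the same threshold as for Gaussian dictionaries, \cite{bakr17}. Before choosing better base matrices, we turn to the way in which rows are selected in practice.

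\section{Subsampled Case}\label{sec_sub}

Call an $N\times n$ matrix a \emph{parent} if a uniformly chosen row satisfies \eqref{rows} in $\R^n$. Its columns are then orthogonal, so $N\ge n$. Any $n$ columns of a Hadamard matrix form a parent. So do any $n$ of the DCT columns
\[
h_j(k)=\sqrt2\cos\frac{\pi j(2k+1)}{2N},\qquad1\le j<N,\quad0\le k<N,
\]
with $B=\sqrt2$, because the functions $h_j^2-1$ are the real parts of the orthonormal system $e^{\mathrm i\pi j(2k+1)/N}$. We consider two constructions.
\begin{itemize}
\item[(i)] $H$ consists of $d$ distinct rows of an $N\times K$ parent, drawn uniformly at random.
\item[(ii)] Each of the $ab$ blocks of $H$ consists of $d/a$ distinct rows of an $N\times(K/b)$ parent with zero column sums, drawn uniformly at random and independently for each block.
\end{itemize}
The column sums vanish for the DCT columns above, and for a normalised Hadamard matrix once its constant column is removed.

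\begin{theorem}\label{thm_sub}
The conclusion of Theorem~\ref{thm_ind} also holds for the constructions (i) and (ii).
\end{theorem}

\begin{proof}
Steps 2 and 6 use nothing about $H$ except \eqref{kappa} and \eqref{goodH}. We obtain both by comparison with independent rows.

By a tile we mean all of $H$ in case (i) and one block in case (ii). Let $n_0$ be its number of rows. For each tile, draw an infinite sequence of independent uniform row indices, and build $\tilde H$ from the first $n_0$ terms of these sequences. The rows of $\tilde H$ are independent and satisfy \eqref{rows}. In case (ii) this uses that $h_j$ and $h_j^2-1$ are centred and that the tiles are independent. We mark all quantities belonging to $\tilde H$ with a tilde.

Let $\cI$ be the set of rows of $\tilde H$ in which some tile repeats one of its earlier indices. In each of these rows, and in every tile meeting that row, replace the index by the next term after position $n_0$ that has not yet occurred in the sequence. Call the result $H$. The procedure commutes with permuting the $N$ indices of any single tile, so $H$ has the distribution (i) or (ii). By the same symmetry, the event $i\in\cI$ is independent of row $i$ of $\tilde H$. Its probability is at most $bd/N\lesssim1/M$.

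The expected number of repetitions among the first $3n_0$ terms of a sequence is at most $9n_0^2/N$. So except with probability $\lesssim1/M$ there are at most $n_0$ repetitions in each sequence, and then $H$ uses only these terms. The restricted isometry bound of Step~1, applied to the $3n_0$ independent rows of each tile, gives $\kappa+\tilde\kappa\lesssim1$ except with probability $\lesssim1/M$.

Fix $t<T$ and drop this index as before. Put $\tilde u=(w+\tilde\Phi x_U)/v$, $\tilde p=\sigma(\gamma x_D+\tilde\Phi^\star\tilde u)$ and $\tilde q=\tilde p-x_{D'}$, as well as
\[
\Lambda_t=\|\tilde u_\cI\|_2+\|\bar u_\cI\|_2+\|(\Phi\tilde q)_\cI\|_2 .
\]
We claim that $\E\Lambda_t^2\lesssim S/M$. For the first term this holds because $\tilde u_i$ is independent of the event $i\in\cI$ and $\E\tilde u_i^2\le1$. For the other two, condition on $x$, $w$ and the first $n_0$ terms of all sequences. This determines $\cI$ and $\tilde q$. Each replacement index is then uniform on at least $N-d\ge N/2$ values, independently over the tiles. So the law of a replaced row is at most $2^b$ times the law of a row of $\tilde H$. By \eqref{rows}, $\E(\Phi q)_i^2=O(\|q\|_2^2/S)=O(1)$ for $i\in\cI$ and $q\in\{x_U,\tilde q\}$. Since $w$ is independent of $\cI$ and $\E|\cI|\lesssim S/M$, the claim follows.

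Outside $\cI$ the rows of $\Phi$ and $\tilde\Phi$ agree, and so do the entries of $\bar u$ and $\tilde u$. Hence, when $\kappa+\tilde\kappa\lesssim1$, the bounds \eqref{lip} give
\[
\|p^{t+1}-\tilde p\|_{1,2}\le\|\Phi^\star\bar u_\cI-\tilde\Phi^\star\tilde u_\cI\|_{\infty,2}\lesssim\Lambda_t .
\]
Moreover, the vector $\Phi\tilde q-(v'-1)\bar u$ equals $\tilde\Phi\tilde q-(v'-1)\tilde u$ outside $\cI$, and has norm $\lesssim\Lambda_t$ on $\cI$. Inserting both facts into \eqref{defect} yields $\Gamma-\tilde\Gamma\lesssim\sum_{t<T}\Lambda_t$. With \eqref{weak} for $\tilde H$ and Markov's inequality for $\Lambda_t$, we arrive at
\[
\P_{H,x,w}\big(\Gamma^2>4\sqrt\rho\,S\big)\lesssim\sqrt\rho .
\]
So \eqref{kappa} and \eqref{goodH} hold except with probability $M^{-\delta}$, as required.
\end{proof}

\section{Achieving Capacity}\label{sec_cap}

It remains to find base matrices for which the sets $U_t$ become empty at rates close to $\cC$. We use two that are known from the Gaussian case, stepwise geometric power, cf.\ \cite{joba14,grve18}, and the band matrix of \cite{ruhsve21}.

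\begin{corollary}\label{cor}
For every $P>0$ and $R_0<\cC$ there are a rate $R>R_0$ and a base matrix, which can be chosen either as a power allocation or as a band matrix, with the following property. For every $B,m\ge1$ there are $C,\delta>0$ such that, under \eqref{regime} and for large $d$, the dictionaries of Theorems~\ref{thm_ind} and~\ref{thm_sub} have average power at most $P$ and satisfy
\[
\P_{x,w}\big(\mbox{more than $\varepsilon S$ sections are wrong after $b$ iterations}\big)\le4\exp\left(-\frac{\varepsilon^2S}{(\log d)^C}\right)
\]
for all $\varepsilon\in[M^{-\delta},1]$, except with probability $M^{-\delta}$ over $H$.
\end{corollary}

\begin{proof}
For power allocation take $a=1$, $\beta=(1+P)^{1/b}$ and $W_{1c}=b(\beta-1)\beta^{b-c}$. If $U_t\subseteq\{c,\ldots,b\}$, then $v_1(\one_{U_t})\le\beta^{b-c+1}$, so
\[
I_c(\one_{U_t})\ge b(1-\beta^{-1})=b(1-e^{-2\cC/b})\ge2\cC(1-\cC/b).
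\]
For spatial coupling take $a=b+\omega-1$, and $W_{rc}=Pa/\omega$ for $c\le r<c+\omega$ and zero otherwise. If $U_t\subseteq\{c,\ldots,b\}$, then $v_{c+k-1}(\one_{U_t})\le\frac ab(1+Pk/\omega)$ for $1\le k\le\omega$, so
\[
I_c(\one_{U_t})\ge\frac ba\cdot\frac1\omega\sum_{k=1}^\omega\frac P{1+Pk/\omega}\ge\frac ba\Big(2\cC-\frac P\omega\Big).
\]
Both matrices have average entry $P$. The lower bounds exceed $2R_0$ once $b$, respectively $\omega$ and $b/\omega$, are large. Choose a regular $R>R_0$ with $2R$ below the bound. By induction $U_t\subseteq\{t+1,\ldots,b\}$, so $x_{D_b}=x$. A wrong section contributes at least $\frac14$ to $\|\hat x^b-x\|_2^2$. The error bound therefore follows from \eqref{main} with $T=b$, after adjusting $C$ and $\delta$.

Finally, since the sections of $x$ are independent,
\[
\E_x\|\Phi x\|_2^2\le\|\Phi\|_F^2/M+\|\Phi\one/M\|_2^2 .
\]
Applying \eqref{rows} row by row shows that the right hand side differs from $dP$ by $O(d/\sqrt M)$ in absolute mean. So the average power is at most $P+M^{-1/4}$, except with probability $O(M^{-1/4})$. Building $W$ for a slightly smaller value of $P$ meets the power constraint.
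\end{proof}

With a Walsh--Hadamard parent of order $O(K)$, the dictionary is stored as $O(d)$ row indices and applied in $O(K\log K)$ operations. For $M=\lceil(\log d)^C\rceil$, encoding and decoding at any fixed rate below capacity thus take $d\polylog d$ operations, whereas one product with a dense dictionary takes more than $d^2$. The polynomial section sizes of \cite{joba14,rugrve17} are covered as well. We do not add simulations, since extensive ones for Hadamard dictionaries can be found in \cite{basckr15,rugrve17,grve18}.

\section{Discussion}

Sparse superposition codes keep their capacity guarantee under AMP when the Gaussian dictionary is replaced by rows of a Hadamard or DCT matrix. Away from ties, the decoder stays close to a short list of residuals that is known in advance. On these residuals only the moment conditions \eqref{rows} matter.

The method has three limits. First, the base matrix is fixed and the rate is regular. If the power changes from each section to the next, as in \cite{rugrve17}, then in every iteration some sections lie arbitrarily close to the threshold $\nu=2$, and Step~3 gives no polynomial gain for them. So we cover stepwise versions of that allocation, which suffice for capacity, but not the allocation itself. Second, the exponent $C$ grows as the rate approaches $\cC$, so the theorems give no usable numerical bounds at short block lengths. Third, $M$ has to grow at least polylogarithmically, to pay for the logarithms in $\kappa$. Constant section sizes would call for replacing the maximum over all subdictionaries by a bound for those that the decoder is likely to use.

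\end{document}
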